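\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\stab}{\mathrm{stab}}
\newcommand{\Y}{\mathbf{Y}}

\title{Combining hyperbolically embedded subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether several hyperbolic cone-offs of a group can be merged into one, and show that in general they cannot. There is a finitely generated group with an almost malnormal pair of subgroups, one of them cyclic, each of which is hyperbolically embedded although the pair is not. The construction also gives an almost malnormal subgroup which is hyperbolically embedded in a subgroup of index two but not in the whole group, and an uncountable group with no universal action. In the opposite direction, we prove that finitely many independent, finitely generated, hyperbolically embedded subgroups can always be Dehn filled simultaneously, even when no hyperbolic space detects them all.
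\end{abstract}

\tableofcontents

\section{Introduction}

Negative curvature in a group is usually detected one action at a time. An element is \emph{generalized loxodromic} if it is loxodromic for some acylindrical action on a hyperbolic space, or equivalently if it is loxodromic and WPD for some action \cite[Theorem 1.4]{Osin}. A subgroup is \emph{hyperbolically embedded} if coning-off its cosets in some Cayley graph produces a hyperbolic space satisfying a local finiteness condition \cite{DGO}. In both cases the space may depend on the element or on the subgroup, and it is a basic problem to know whether different spaces can be merged.

Osin asked whether two generalized loxodromic elements are always loxodromic for a common acylindrical action, and whether a finitely generated group has one acylindrical action which works for all of them \cite[Questions 6.11 and 6.12]{Osin}. Abbott answered the latter question negatively \cite{Abbott}. In his study of cone-offs of CAT(0) cube complexes, Genevois considered the following more flexible notion \cite[Section 8.4]{Coning}.

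\begin{definition}
An action of a group on a hyperbolic space is \emph{universal} if it makes every generalized loxodromic element loxodromic and WPD.
\end{definition}

For subgroups, the corresponding problem is the following. Say that two subgroups $H,L \leq G$ are \emph{independent} if $H \cap gLg^{-1}$ is finite for every $g \in G$. If $H$ and $L$ are independent and each is hyperbolically embedded, must the pair $\{H,L\}$ be hyperbolically embedded?

In nonpositive curvature, both problems have positive solutions. Universal actions exist for hierarchically hyperbolic groups \cite{ABD}, for CAT(0) groups \cite{PSZ}, and more generally when Morse elements are strongly contracting \cite{Zbinden}. In a cubulable group \cite[Theorem 6.31]{Hyperbolicities} or a hierarchically hyperbolic group \cite[Section 8]{RST}, a finite collection is hyperbolically embedded exactly when it is almost malnormal and consists of Morse subgroups, so independent hyperbolically embedded subgroups always combine. Our main result shows that this fails in general, for a reason which lies in the intrinsic geometry of the subgroups.

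\begin{thm}\label{main}
Let $H$ and $L$ be infinite finitely generated groups. Assume that $H$ is not finitely presented, or that its Dehn function has no quadratic upper bound. Then $H$ and $L$ embed into a finitely generated group $G$ in such a way that:
\begin{itemize}
\item[(i)] each of $H$ and $L$ is hyperbolically embedded in $G$;
\item[(ii)] $H$ and $L$ are independent;
\item[(iii)] the pair $\{H,L\}$ is not hyperbolically embedded in $G$.
\end{itemize}
\end{thm}

For example, $H$ may be the Heisenberg group or $BS(1,2)$. Taking $L=\mathbb{Z}$, we find that the relative form of Osin's questions fails already for a single element.

\begin{cor}\label{block}
There exist a finitely generated group $G$, a hyperbolically embedded subgroup $H$, and a generalized loxodromic element $g$ with $\langle g \rangle$ independent of $H$, with the following property. Whenever $H$ is hyperbolically embedded with respect to a set $X$, the element $g$ is not a loxodromic WPD isometry of $\mathrm{Cay}(G,X \sqcup H)$.
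\end{cor}

The closest earlier results known to us are examples of two convergence actions with no common blow-up \cite{GP,MO}. They show that two \emph{given} actions need not be dominated by a third. Theorem \ref{main} excludes every relative generating set, whether or not it is related to those appearing in (i).

Minasyan and Osin asked whether acylindrical hyperbolicity passes to finite-index overgroups \cite{Erratum}. A symmetric version of our construction shows that the analogue for a prescribed subgroup is false.

\begin{thm}\label{index}
There exist a finitely generated group $\widehat{G}$, a subgroup $G$ of index two, and a subgroup $H \leq G$ which is almost malnormal in $\widehat{G}$ and hyperbolically embedded in $G$, but not hyperbolically embedded in $\widehat{G}$.
\end{thm}

The same method also yields:

\begin{thm}\label{universal}
There exists a group of cardinality $2^{\aleph_0}$ with no universal action.
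\end{thm}

We do not decide whether every \emph{countable} group has a universal action, and our obstruction says nothing about a pair of virtually cyclic subgroups.

\medskip
A central application of hyperbolically embedded collections is the Dehn filling theorem of Dahmani, Guirardel and Osin \cite[Section 7]{DGO}, which extends \cite{OsinFilling,GM}. It requires all the subgroups to be coned-off in one hyperbolic space. Our last result removes this hypothesis from the injectivity part of the theorem. By Theorem \ref{main}, it cannot be obtained by first combining the subgroups.

\begin{thm}\label{filling}
Let $H_1, \ldots, H_k$ be finitely generated, pairwise independent subgroups of a group $G$, each of which is hyperbolically embedded on its own. For every finite set $E \subset G \setminus \{1\}$, there exist finite sets $F_i \subset H_i \setminus \{1\}$ with the following property. If $N_i \lhd H_i$ is disjoint from $F_i$ for every $i$, and if $N$ is the normal closure in $G$ of $N_1 \cup \cdots \cup N_k$, then:
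\begin{itemize}
\item[(i)] $N \cap H_i = N_i$ for every $i$, so that $H_i/N_i$ embeds into $G/N$;
\item[(ii)] $N \cap E = \emptyset$;
\item[(iii)] if $G$ is finitely generated, every $w \in N$ is a product of conjugates of elements of the $N_i$ whose word lengths add up to at most $C|w|$, where $C$ depends neither on $w$ nor on the $N_i$.
\end{itemize}
\end{thm}

The point is that each $H_i$ provides a \emph{linear} inequality for punctured spheres, and inequalities coming from unrelated spaces can be added. The use of punctured discs without reducing arcs comes from Agol \cite{Agol}, Lackenby \cite{Lackenby} and Groves--Manning \cite{GM}. Our proof of the inequality combines tracks, in the spirit of Dunwoody \cite{Dunwoody} and Delzant \cite{Delzant}, with the exact projections of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBFS}.

\medskip
Section 2 recalls what we need about projections onto cosets, and Section 3 describes the obstruction. In Section 4 we realise it by small cancellation and prove Theorems \ref{main}, \ref{index} and \ref{universal}. Section 5, which relies only on Section 2, proves Theorem \ref{filling}.

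\section{Preliminaries}

Hyperbolic spaces are geodesic. A loxodromic element $g$ of a group $G$ acting on such a space is \emph{WPD} if, for every point $o$ and every $D \geq 0$, there is $M \geq 1$ such that only finitely many elements of $G$ move both $o$ and $g^Mo$ by at most $D$.

\paragraph{Hyperbolically embedded subgroups.}
Let $H_1, \ldots, H_k$ be subgroups of $G$ which, together with a subset $X$, generate $G$. Let $\Gamma$ be the Cayley graph over the disjoint union $X \sqcup H_1 \sqcup \cdots \sqcup H_k$. By a \emph{coset} we mean a left coset $gH_i$, the index $i$ being part of the data. Its \emph{edges} are the edges labelled by $H_i$ between its elements. The collection is \emph{hyperbolically embedded with respect to $X$} if $\Gamma$ is hyperbolic and, for all $i$ and $n$, only finitely many elements of $H_i$ are joined to $1$ by a path of length at most $n$ containing no edge of the coset $H_i$. It is \emph{hyperbolically embedded} if such an $X$ exists.

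Hyperbolically embedded subgroups are almost malnormal \cite[Proposition 4.33]{DGO}. An element of infinite order is generalized loxodromic if and only if it lies in a virtually cyclic hyperbolically embedded subgroup \cite[Theorem 1.4]{Osin}. We will use the following criterion.

\begin{thm}\label{isop}\emph{\cite[Theorem 4.24]{DGO}}
Let $H \leq G$ and $X \subset G$. Suppose that the natural map $H \ast F(X) \to G$ is onto, and that its kernel is normally generated by a set $\mathcal{R}$ of words over $X \sqcup H$ of bounded length, in which only finitely many letters of $H$ appear. Suppose also that every word of length $n$ which is trivial in $G$ equals, in $H \ast F(X)$, a product of $O(n)$ conjugates of elements of $\mathcal{R}^{\pm 1}$. Then $H$ is hyperbolically embedded with respect to $X$.
\end{thm}

\paragraph{Projections.}
Assume that $\{H_1, \ldots, H_k\}$ is hyperbolically embedded with respect to $X$ and that each $H_i$ is finitely generated. Fix word metrics on the $H_i$ and transport them to all cosets. For a coset $A$ and a point $x \in G$, let $\pi_A(x)$ be the set of elements of $A$ nearest to $x$ in $\Gamma$. For a coset $B \neq A$, set $\pi_A(B)= \bigcup_{x \in B} \pi_A(x)$. If each of $U,V$ is a point or a coset other than $A$, put
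$$d_A(U,V)= \mathrm{diam} \left( \pi_A(U) \cup \pi_A(V) \right),$$
measured in the word metric of $A$. These functions are $G$-invariant and symmetric, and they satisfy the triangle inequality. The next statement is well known; we include its short proof.

\begin{prop}\label{proj}
There exists $\theta \geq 1$ such that, whenever the expressions are defined:
\begin{itemize}
\item[(i)] $d_A(U,U) \leq \theta$, and $d_A(x,y) \leq \theta$ if $x^{-1}y \in X$;
\item[(ii)] $\min \left( d_A(B,U), d_B(A,U) \right) \leq \theta$;
\item[(iii)] given $U$ and $V$, only finitely many cosets $A$ satisfy $d_A(U,V)> \theta$.
\end{itemize}
\end{prop}

\noindent\textbf{Proof.} The estimate on isolated components in \cite[Section 4.2]{DGO} (see also \cite[Lemma 5.1]{BBFS}) gives a constant $\theta_0 \geq 1$ with this property: if one side of a geodesic quadrilateral in $\Gamma$ is an edge of a coset $A$ and the other sides contain no edge of $A$, then the endpoints of that side are at distance at most $\theta_0$ in $A$. A geodesic from $x$ to $\pi_A(x)$ contains no edge of $A$. Hence $d_A(x,y) \leq \theta_0$ as soon as some geodesic from $x$ to $y$ contains no edge of $A$. This gives (i) with the constant $\theta_0$, and then (iii) with $\theta=3\theta_0$.

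Suppose that $d_A(B,U)>3 \theta_0$. Pick $x$ in $U$, or $x=U$ if $U$ is a point, and pick $b \in \pi_B(x)$. Then $d_A(x,b)> \theta_0$, so a geodesic from $x$ to $b$ passes through some $a \in A$. As $b \in \pi_B(a)$, the sets $\pi_B(A)$ and $\pi_B(U)$ meet, whence $d_B(A,U) \leq 2 \theta_0$. $\square$

\section{An obstruction from products}

The idea of this section is that projections retract any product spanned by two cosets onto the union of its two axes. Such a retraction contracts loops in each factor.

\begin{thm}\label{obstruction}
Consider a hyperbolically embedded finite collection of finitely generated subgroups of $G$. Let $A \neq B$ be two cosets whose stabilisers $H$ and $L$ are infinite, and let $P$ be the Cartesian product of locally finite Cayley graphs of $H$ and $L$. Suppose that there exist a map $z : H \times L \to G$, an integer $m$, and a finite set $\mathcal{C} \subset G$ of elements stabilising no coset, such that:
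\begin{itemize}
\item $z(a,1)=a$ and $z(1,b)=b$ for all $a \in H$ and $b \in L$;
\item if $u,v$ are adjacent in $P$, then $z(u)^{-1}z(v)$ is a product of at most $m$ powers of elements of $\mathcal{C}$.
\end{itemize}
Then $H$ is finitely presented and its Dehn function is at most quadratic.
\end{thm}

No bound on the exponents is assumed. This is possible because of the following lemma.

\begin{lemma}\label{cyclic}
If $c \in G$ stabilises no coset, then $d_A(1,c^n)$ is bounded independently of the coset $A$ and of $n \in \mathbb{Z}$.
\end{lemma}

\noindent\textbf{Proof.} By Proposition \ref{proj}(iii), $M= \sup_A d_A(1,c)$ is finite, and by invariance $d_A(c^{n-1},c^n) \leq M$ for all $A$ and $n$. Fix $A$ and apply Proposition \ref{proj}(ii) to $A$, $cA$ and $c^n$. Either $d_A(cA,c^n) \leq \theta$, or
$$d_A(c^{-1}A,c^{n-1})=d_{cA}(A,c^n) \leq \theta.$$
Therefore $\mathbb{Z}$ is covered by the two sets $I^{\pm}= \{ n \mid d_A(c^{\pm 1}A,c^n) \leq \theta+M \}$. If $p,q$ lie in the same set, then $d_A(c^p,c^q) \leq 2(\theta+M)$. If neither set is all of $\mathbb{Z}$, some element of $I^+$ is adjacent to an element of $I^-$. In every case, $d_A(1,c^n) \leq 4 \theta+5M$. $\square$

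\medskip\noindent\textbf{Proof of Theorem \ref{obstruction}.} Fix $p \in \pi_A(1)$ and $q \in \pi_B(1)$. The maps $a \mapsto ap$ and $b \mapsto bq$ are bi-Lipschitz bijections $H \to A$ and $L \to B$. For every vertex $u$ of $P$, choose $f(u) \in H$ and $g(u) \in L$ with
$$f(u)p \in \pi_A(z(u)) \quad \text{and} \quad g(u)q \in \pi_B(z(u)).$$
By equivariance, we may take $f(a,1)=a$ and $g(1,b)=b$. Lemma \ref{cyclic} and the triangle inequality show that $f$ and $g$ are $M$-Lipschitz on $P$ for some integer $M \geq 1$. The sets $\pi_A(B)$ and $\pi_B(A)$ are bounded, so Proposition \ref{proj}(ii) allows us to enlarge $M$ so that
\begin{equation}\label{cross}
\min \left( |f(u)|, |g(u)| \right) \leq M \quad \text{for every vertex } u.
\end{equation}

Let $1=a_0,a_1, \ldots, a_n=1$ be a loop in the Cayley graph of $H$. Set $T=M(n+1)+1$, and choose a geodesic $1=b_0, \ldots, b_T$ in the infinite group $L$. For every $i$,
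$$|g(a_i,b_T)| \geq |g(1,b_T)|-Mn >M,$$
so $|f(a_i,b_T)| \leq M$ by (\ref{cross}).

The points $f(a_i,b_t)$ form an annular grid. Its bottom row is our loop, adjacent points are at distance at most $M$, and its top row lies within $M$ of the identity. Join adjacent points by geodesics, and join each point of the top row to the identity. This writes the loop as a product of at most $n(T+1)$ conjugates of relations of length at most $4M$. There are finitely many such relations, and $n(T+1)=O(n^2)$. $\square$

\section{Shortening elements}

\subsection{A small cancellation construction}

We now force infinitely many prescribed elements to be products of boundedly many elements from fixed subgroups. Small cancellation over free products is the classical tool for this. What matters here is that one quotient is compatible with many different free decompositions.

Let $F$ and $K$ be groups, and let $(y_n)_{n \in I}$ be any family of elements of $F$. Let $(k_n)_{n \in I}$ be elements of $K$ such that the $k_n^{\varepsilon}$, for $n \in I$ and $\varepsilon = \pm 1$, are pairwise distinct. Take copies $K_1, \ldots, K_{40}$ of $K$, write $k^{(j)}$ for the copy of $k$ in $K_j$, and define
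\begin{equation}\label{quotient}
G= \left( F \ast K_1 \ast \cdots \ast K_{40} \right) / \langle\langle r_n, \ n \in I \rangle\rangle, \qquad r_n=y_n^{-1}k_n^{(1)} \cdots k_n^{(40)}.
\end{equation}

\begin{prop}\label{shorten}
Suppose that $F=H \ast V$ with $H$ finitely generated, and that there is a finite set $S \subset H$ such that $y_n \in VSV$ for all $n$. Then $H$, $V$ and the $K_j$ embed into $G$, the subgroup $H$ is hyperbolically embedded, and $H$ is independent of $V$ and of each $K_j$.
\end{prop}

\noindent\textbf{Proof.} We measure syllable length in $\Phi=H \ast V \ast K_1 \ast \cdots \ast K_{40}$. The word $r_n$ is cyclically reduced. It consists of at most three syllables from $H$ and $V$, followed by one syllable from each $K_j$.

A whole syllable from $K_j$ determines the index $n$, the orientation of $r_n$, and its own position in the cyclic word. So no syllable of a piece, apart from the first and the last, lies in a factor $K_j$. Pieces therefore have length at most $5<40/6$, and the symmetrised set of relators satisfies $C'(1/6)$. By Greendlinger's lemma for free products \cite[Theorem V.9.3]{LS}, the normal form of every non-trivial element of $\ker(\Phi \to G)$ contains more than half of a cyclic permutation of some $r_n^{\pm 1}$. In particular, the factors embed into $G$ and pairwise intersect trivially.

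Let $X$ be the set of non-trivial elements of $V \cup K_1 \cup \cdots \cup K_{40}$. Let $\mathcal{R}$ consist of the $r_n$ and of the relations of length at most three inside each of these factors. These words have bounded length, and their letters from $H$ lie in $S^{\pm 1}$.

Consider a non-empty word over $X \sqcup H$ which is trivial in $G$. If it is not in normal form in $\Phi$, we shorten it by multiplying letters inside one factor. Otherwise, we shorten it using Greendlinger's lemma. Each step uses a bounded number of relators, so Theorem \ref{isop} shows that $H$ is hyperbolically embedded with respect to $X$.

Finally, let $W$ be $V$ or some $K_j$, and let $A$ be a coset of $H$. By Proposition \ref{proj}(i), $d_A(1,w) \leq \theta$ for all $w \in W$. Thus $W \cap \stab(A)$ has a bounded orbit in $A$. It acts freely on $A$, whose balls are finite, so it is finite. $\square$

\subsection{Application to pairs of subgroups}

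\noindent\textbf{Proof of Theorem \ref{main}.} Fix finite symmetric generating sets $S_H$ and $S_L$, and let $P$ be the product of the two Cayley graphs. Let $F$ be the free product of $H$, of $L$, and of the free group on symbols $z(a,b)$, where $a \in H \setminus \{1\}$ and $b \in L \setminus \{1\}$. Extend the notation by $z(a,1)=a$ and $z(1,b)=b$. Orient the edges of $P$, and associate $y_e=z(u)^{-1}z(v)$ to an edge $e$ from $u$ to $v$.

Take $K=\mathbb{Z}^2$, with basis $c,d$. Number the edges in the $H$-direction by the positive integers, and do the same for the edges in the $L$-direction. Set $k_e=c^n$ for the $n$-th edge of the first kind, and $k_e=d^n$ for the $n$-th edge of the second kind. Define $G$ by (\ref{quotient}). Since $P$ is connected, $G$ is generated by $H$, $L$ and the $K_j$, so it is finitely generated.

Replace each free generator $z(a,b)$ by $a^{-1}z(a,b)$. This gives a decomposition $F=H \ast V$, where $V$ is generated by $L$ and the new generators. We have $z(a,b) \in aV$ for all $(a,b)$, including when $a=1$ or $b=1$. Hence $y_e \in V(S_H \cup \{1\})V$ for every edge $e$. Using $b^{-1}z(a,b)$ instead, we get a second decomposition $F=L \ast V'$, with $H \leq V'$ and $y_e \in V'(S_L \cup \{1\})V'$.

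Proposition \ref{shorten} applies to both decompositions. It gives (i) and (ii). It also shows that the elements $c^{(j)}$ and $d^{(j)}$, which have infinite order, are conjugate neither into $H$ nor into $L$. In $G$, each $y_e$ is a product of forty powers of these elements. If $\{H,L\}$ were hyperbolically embedded, Theorem \ref{obstruction} would therefore apply with $A=H$ and $B=L$, contradicting the assumption on $H$. $\square$

\medskip\noindent\textbf{Proof of Corollary \ref{block}.} Apply Theorem \ref{main} with $L= \langle g \rangle$ infinite cyclic. Then $g$ is generalized loxodromic. Since $L$ is almost malnormal, it is the maximal virtually cyclic subgroup $E(g)$ containing $g$. According to \cite[Corollary 3.11]{AMS}, if $H$ is hyperbolically embedded with respect to $X$ and $g$ is loxodromic and WPD on $\mathrm{Cay}(G,X \sqcup H)$, then $\{H,E(g)\}$ is hyperbolically embedded. This would contradict Theorem \ref{main}(iii). $\square$

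\medskip\noindent\textbf{Proof of Theorem \ref{index}.} In the proof of Theorem \ref{main}, let $L$ be a copy of $H$, with the same generating set. Choose the orientations and numberings so that they are preserved by the flip $(a,b) \mapsto (b,a)$ of $P$. Exchanging $H$ with $L$, $z(a,b)$ with $z(b,a)$, and $c^{(j)}$ with $d^{(j)}$ permutes the relators, so it defines an involution $\sigma$ of $G$. Set $\widehat{G}=G \rtimes \langle \sigma \rangle$.

The conjugates of $H$ in $\widehat{G}$ are the $G$-conjugates of $H$ and of $L$. Hence $H$ is almost malnormal in $\widehat{G}$, and none of its conjugates contains an element $c^{(j)}$ or $d^{(j)}$. If $H$ were hyperbolically embedded in $\widehat{G}$, Theorem \ref{obstruction} would apply to the cosets $H$ and $\sigma H$, whose stabilisers are $H$ and $L$. This is again a contradiction. $\square$

\subsection{Application to universal actions}

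\noindent\textbf{Proof of Theorem \ref{universal}.} Let $F$ be freely generated by symbols $h_{\alpha}$, for $\alpha \in \mathbb{R}$, and by symbols $z_t=z_t(J,n)$. Here $J= \{ \alpha_1< \cdots < \alpha_k \}$ ranges over the non-empty finite subsets of $\mathbb{R}$, $n \geq 2$ and $0<t<n$. For each $(J,n)$, also set
$$z_0=1, \qquad z_n=h_{\alpha_1}^n \cdots h_{\alpha_k}^n.$$
Apply construction (\ref{quotient}) to the family of all $z_t^{-1}z_{t+1}$ with $0 \leq t<n$, taking $K= \mathrm{Sym}(\mathbb{N})$. The required elements of $K$ exist because $K$ has $2^{\aleph_0}$ elements of order three. The resulting group $G$ has cardinality $2^{\aleph_0}$.

Fix $\beta \in \mathbb{R}$. Whenever $\beta= \alpha_i$ belongs to $J$, put $u=h_{\alpha_1}^n \cdots h_{\alpha_{i-1}}^n$ and replace each free generator $z_t(J,n)$ by $h_{\beta}^{-t}u^{-1}z_t$. We obtain a new basis of $F$. Let $V$ be generated by its elements other than $h_{\beta}$. For $0 \leq t \leq n$, we have $z_t \in uh_{\beta}^tV$ if $\beta \in J$, and $z_t \in V$ otherwise. Thus $z_t^{-1}z_{t+1} \in V \{1,h_{\beta}\} V$ in all cases. By Proposition \ref{shorten}, $\langle h_{\beta} \rangle$ is infinite, hyperbolically embedded, and independent of $\langle h_{\alpha} \rangle$ for $\alpha \neq \beta$. In particular, every $h_{\beta}$ is generalized loxodromic.

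Suppose that $G$ has a universal action. Fix a basepoint $o$, and let $\tau_{\alpha}>0$ be the stable translation length of $h_{\alpha}$. Every isometric action of $\mathrm{Sym}(\mathbb{N})$ has bounded orbits \cite{Bergman}. So there is a constant $B$ such that each $z_t^{-1}z_{t+1}$ moves $o$ by at most $B$. Consequently,
\begin{equation}\label{upper}
d(o,h_{\alpha_1}^n \cdots h_{\alpha_k}^n o) \leq Bn \quad \text{for all } J \text{ and } n.
\end{equation}

For $\alpha \neq \beta$, the elements $h_{\alpha}$ and $h_{\beta}$ have no common fixed point at infinity. Indeed, if $h_{\alpha}$ fixed the attracting point of $g=h_{\beta}^{\pm 1}$, then the elements $g^{-p}h_{\alpha}g^p$, $p \geq 0$, would move all the points $g^Mo$, $M \geq 0$, a uniformly bounded distance. By WPD, two of them would coincide, so $h_{\alpha}$ would commute with a non-trivial power of $h_{\beta}$. Almost malnormality would give $h_{\alpha} \in \langle h_{\beta} \rangle$, contradicting independence.

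Hence, for fixed $J$, the Gromov products at $o$ of $h_{\alpha_i}^{-n}o$ and $h_{\alpha_{i+1}}^no$ are bounded independently of $n$. The standard estimate for broken geodesics with long segments gives
$$d(o,h_{\alpha_1}^n \cdots h_{\alpha_k}^n o) \geq n \sum_{\alpha \in J} \tau_{\alpha} - O(1) \quad \text{as } n \to + \infty.$$
Comparing with (\ref{upper}), we get $\sum_{\alpha \in J} \tau_{\alpha} \leq B$ for every finite $J \subset \mathbb{R}$. This is impossible for uncountably many positive numbers. $\square$

\section{Simultaneous Dehn filling}

In the first two subsections, $H$ is a single finitely generated hyperbolically embedded subgroup of $G$, and cosets are cosets of $H$. Our goal there is the inequality of Proposition \ref{surface}.

\subsection{Triangles}

Let $\Y=G \sqcup G/H$, each point of $G$ being regarded as a one-point metric space. Proposition \ref{proj} says that $\Y$ satisfies the projection axioms. By \cite[Theorem 4.1]{BBFS}, the functions $d_A$ can be replaced with $G$-invariant symmetric functions $\delta_A$ which satisfy the triangle inequality and $|\delta_A-d_A| \leq 2 \theta$, and such that, with $\kappa=11 \theta$:
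\begin{itemize}
\item $\delta_A(U,U) \leq \kappa$, and for given $U,V$ only finitely many $A$ satisfy $\delta_A(U,V)> \kappa$;
\item if $\delta_B(U,A)> \kappa$, then $\delta_A(U, \cdot)= \delta_A(B, \cdot)$.
\end{itemize}
For $K \geq 3 \kappa$, let $\Y_K(U,V)$ be the set of cosets $A \notin \{U,V\}$ with $\delta_A(U,V)>K$, and set
$$\ell_K(U,V)= \sum_{A \in \Y_K(U,V)} \delta_A(U,V).$$
By \cite[Lemma 2.2 and Proposition 2.3]{BBFS}, $\Y_K(U,V)$ is totally ordered by declaring $A<B$ when $\delta_A(U,B)> \kappa$. Exchanging $U$ and $V$ reverses this order. Moreover, $A<B$ implies $\delta_B(A, \cdot)= \delta_B(U, \cdot)$ and $\delta_A(B, \cdot)= \delta_A(V, \cdot)$. Combining these equalities with the second property above, we get:

\begin{fact}\label{key}
If $A<B$ in $\Y_K(U,V)$, $W \notin \{A,B\}$ and $\delta_B(U,W)> \kappa$, then $\delta_A(W, \cdot)= \delta_A(V, \cdot)$. In particular, $\delta_A(U,W)= \delta_A(U,V)$ and $\delta_A(W,V) \leq \kappa$.
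\end{fact}

Consider a triangle with vertices labelled by $U,V,W \in \Y$, no coset being used twice. On the side $UV$, mark one point for each $A \in \Y_K(U,V)$, in order. Call it an \emph{occurrence} of $A$, of \emph{weight} $\delta_A(U,V)$. Do the same on the other sides. A vertex labelled by a coset, say $U=A$, is also an occurrence of $A$, of weight $\delta_A(V,W)$. An occurrence is \emph{balanced} if the same coset has another occurrence of the same weight in the triangle.

\begin{lemma}\label{triangle}
In such a triangle:
\begin{itemize}
\item[(i)] each side contains at most two unbalanced occurrences in its interior;
\item[(ii)] the weight of an occurrence of $A$ is at most the sum of the weights of the other occurrences of $A$, plus $2K$ if it is unbalanced;
\item[(iii)] the occurrences of each coset can be joined by a tree, so that the trees of different cosets are disjoint.
\end{itemize}
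\end{lemma}

\noindent\textbf{Proof.} Consider the side $UV$. If $W$ occurs on it, this occurrence is balanced by the vertex $W$. Any other $A \in \Y_K(U,V)$ satisfies $\delta_A(U,W)> \kappa$ or $\delta_A(W,V)> \kappa$. By Fact \ref{key}, all cosets of the first kind except the last are balanced by an occurrence on $UW$. Symmetrically, all cosets of the second kind except the first are balanced. This proves (i). Point (ii) follows from the triangle inequality, since a value of $\delta_A$ which produces no occurrence is at most $K$.

For (iii), it is enough to check that chords joining occurrences of two different cosets never cross. A chord joins two sides, or a vertex to the opposite side.

Suppose first that the two chords end on a common side, say at $A<B$ on $UV$. If both also end on $UW$, they arrive in the same order, because $\delta_A(U,B)> \kappa$. The same holds if both end on $VW$. A crossing could otherwise arise only if $A$ occurs on $VW$ or at $W$, while $B$ occurs on $UW$ or at $W$. When $W \notin \{A,B\}$, this is excluded by Fact \ref{key}. When $W=A$, we have $\delta_B(U,W)= \delta_B(A,A) \leq \kappa$, so $B$ does not occur on $UW$. The case $W=B$ is symmetric.

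Suppose now that the chords share no side. Then one of them joins a vertex, say $W=A$, to $UV$, so $\delta_A(U,V)>K$. If $U$ is a coset, then $\delta_U(V,A)= \delta_U(A,A) \leq \kappa$, so no chord starts at $U$. Likewise none starts at $V$. Finally, if $B$ occurred on both $UW$ and $VW$, we would have $\delta_A(U,V)= \delta_A(B,B) \leq \kappa$, a contradiction. $\square$

\medskip
In particular, for $x,y,z \in G$,
\begin{equation}\label{subadd}
\ell_K(x,z) \leq \ell_K(x,y)+ \ell_K(y,z)+4K.
\end{equation}
The next lemma says that, for large $K$, the function $\ell_K$ barely sees an independent subgroup.

\begin{lemma}\label{slow}
Let $L$ be a finitely generated subgroup independent of $H$, with word length $|\cdot|$, and let $\epsilon>0$. For every sufficiently large $K$, we have $\ell_K(1,h) \leq \epsilon |h|$ for all $h \in L$.
\end{lemma}

\noindent\textbf{Proof.} Fix an integer $n \geq 2 \kappa/ \epsilon$. Let $\mathcal{E}$ be the finite set of cosets $A$ such that $\delta_A(1,u)> \kappa$ for some $u \in L$ with $|u| \leq n$, and let $M$ bound these values. For any coset $A$, the number of $x \in L$ with $x^{-1}A \in \mathcal{E}$ is at most
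$$Q= \sum_{A' \in \mathcal{E}} |L \cap \stab(A')| < + \infty.$$
Take $K \geq 2(3 \kappa+QM)$.

Given $h \neq 1$, choose distinct points $1=x_0, \ldots, x_s=h$ along a geodesic of $L$, with steps of length at most $n$ and with $s-1 \leq |h|/n$. For each $A$, all but at most $Q$ steps satisfy $\delta_A(x_j,x_{j+1}) \leq \kappa$, and the remaining ones contribute at most $M$ each.

Say that an index $j$ is \emph{deep} for $A \in \Y_K(1,h)$ if both $\delta_A(1,x_j)$ and $\delta_A(x_j,h)$ exceed $\kappa$. Let $\nu_A$ be the number of such indices. Consider the last index with $\delta_A(1,x_j) \leq \kappa$, and the first subsequent index with $\delta_A(x_j,h) \leq \kappa$. All indices strictly between them are deep, so
$$\delta_A(1,h) \leq 2 \kappa+( \nu_A+1) \kappa+QM \leq \kappa \nu_A+K/2.$$
As $\delta_A(1,h)>K$, it follows that $\delta_A(1,h) \leq 2 \kappa \nu_A$. By Fact \ref{key}, no index is deep for two cosets. Hence $\ell_K(1,h) \leq 2 \kappa(s-1) \leq \epsilon |h|$. $\square$

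\subsection{An inequality for punctured spheres}

Let $\Sigma$ be a sphere with $q$ punctures and $b$ boundary circles, where $q+b \geq 2$, and mark one point on each boundary circle. Complete its universal cover by adding ideal points above the punctures.

\begin{definition}
A \emph{labelling} of $\Sigma$ is a homomorphism $\rho : \pi_1(\Sigma) \to G$, together with a $\rho$-equivariant assignment of a coset to each ideal point and of a point of $G$ to each lift of a marked point. A simple arc between punctures, possibly equal, is \emph{reducing} if its lifts join two distinct ideal points with the same label. The labelling is \emph{reduced} if it has no reducing arc.
\end{definition}

If an ideal point above a puncture $p$ has label $A$ and stabiliser $\langle \gamma \rangle$, then $\rho(\gamma)$ preserves $A$. Let $|p|$ be the minimal displacement of $\rho(\gamma)$ in $A$. For a boundary circle $\beta$, set $\ell_K(\beta)= \ell_K(x,y)$, where $x$ and $y$ label the ends of a lift of $\beta$.

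\begin{prop}\label{surface}
For every $K \geq 3 \kappa$, a reduced labelling satisfies
$$\sum_{p} |p| \leq \sum_{\beta} \ell_K(\beta) + 55K(q+b).$$
\end{prop}

\noindent\textbf{Proof.} If $(q,b)=(2,0)$, then $\rho(\gamma)$ preserves two distinct cosets and their mutual projections, so $|p| \leq \theta$ for both punctures.

Otherwise, triangulate $\Sigma$ using the punctures and marked points as vertices. There are $2q+3b-4 \leq 3(q+b)$ triangles. Since the labelling is reduced, no lifted edge has the same coset at both ends. So Lemma \ref{triangle} applies to every lifted triangle. Draw the occurrences and the trees equivariantly. They descend to a finite graph embedded in $\Sigma$, some of whose edges run into punctures; we call these its \emph{ends}.

Each corner at a puncture is an occurrence, and it carries an end exactly when its weight exceeds $K$. Let $T$ be a component of the graph with at least one end. We claim that $T$ is a tree with exactly one end.

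Let $\widetilde{T}$ be a component of its preimage. All its occurrences belong to one coset $A$. It meets each edge of the triangulation at most once, and each triangle in a tree. The dual graph of the lifted triangulation is a tree, so $\widetilde{T}$ is a tree. Moreover, distinct ends of $\widetilde{T}$ run into distinct ideal points. Indeed, starting from a corner, $\widetilde{T}$ crosses the opposite side and never returns, whereas all the triangles at that ideal point lie before this side.

If the claim fails, $T$ contains either an embedded path between two ends, or an embedded circle joined to an end by an embedded path. In the second case, go along the path, around the circle and back; this route is homotopic to a simple arc in its regular neighbourhood. In both cases, we get a simple arc homotopic to an immersed path in $T$ between ends. Such a path lifts to one between distinct ends of $\widetilde{T}$, so the arc is reducing. This proves the claim.

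Now follow each such tree outwards from its end, applying Lemma \ref{triangle}(ii) on entering each triangle. An occurrence on an interior edge has the same weight in the two adjacent triangles. So the weight of the initial corner is at most the total weight of the points where the tree meets $\partial \Sigma$, plus $2K$ for each unbalanced occurrence through which it enters a triangle. A corner carrying no end is itself unbalanced and has weight at most $K$.

Different corners give disjoint trees, and a triangle has at most nine unbalanced occurrences. Therefore the total weight of the corners at punctures is at most
$$\sum_{\beta} \ell_K(\beta)+ 18K \cdot 3(q+b).$$

Finally, let $U_0, \ldots, U_s= \rho(\gamma)U_0$ label the successive neighbours of an ideal point above $p$ during one turn, and let $A$ be the label of this ideal point. Then
$$|p| \leq d_A(U_0,U_s) \leq 2 \theta+ \sum_{j=0}^{s-1} \delta_A(U_j,U_{j+1}).$$
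The last sum is the total weight of the corners at $p$. Since $2 \theta \leq K$, the inequality follows. $\square$

\subsection{Adding the inequalities}

We return to the setting of Theorem \ref{filling}, and fix word lengths on the $H_i$. Each $H_i$ has its own function $\ell_K^i$. By Lemma \ref{slow}, we can fix $K$ so that Proposition \ref{surface} applies to every $H_i$ and
\begin{equation}\label{small}
\ell^i_K(1,h) \leq \frac{|h|}{2k} \quad \text{for all } h \in H_j, \ j \neq i.
\end{equation}
Set $\Lambda(w)= \sum_i \ell^i_K(1,w)$. Choose $R \geq 440kK$ such that $R>4 \Lambda(w)$ for all $w \in E$. Let $F_i$ consist of the non-trivial elements of $H_i$ of length less than $R$, and let the $N_i$ be as in the theorem.

For a coset $A=gH_i$, write $H_A=gH_ig^{-1}$ and $N_A=gN_ig^{-1}$. For $w \in N$, let $\|w\|$ be the least number of factors needed to write $w$ as a product of elements of the groups $N_A$. This number is invariant under conjugation and inversion.

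Let $w=g_1 \cdots g_m$, with $g_j \in N_{A_j}$ and $m= \|w\| \geq 1$. Take a sphere with punctures $p_0, \ldots, p_m$, and send the standard loop around $p_j$ to $g_j$ for $j \geq 1$. The loop around $p_0$ is then sent to $w^{\pm 1}$. For $j \geq 1$, label the ideal points above $p_j$ equivariantly by translates of $A_j$. We call this a \emph{minimal sphere} for $w$, and we call the image in $G$ of a loop its \emph{holonomy}. Note that $|p_j| \geq R$ for $j \geq 1$.

\begin{lemma}\label{minimal}
Assume that, for every coset $A$, every $u \in H_A \cap N$ with $\|u\|<m$ lies in $N_A$. Then a minimal sphere for $w$ has no reducing arc with both endpoints among $p_1, \ldots, p_m$.
\end{lemma}

\noindent\textbf{Proof.} If a disc avoids $p_0$ and contains $s$ punctures, the holonomy $u$ of its boundary satisfies $\|u\|=s$; otherwise $w$ would have a shorter expression. It is therefore enough to find such a disc with $s \geq 2$ and with holonomy in some $N_A$.

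If a reducing arc joins two different punctures, its regular neighbourhood is such a disc. Suppose that it joins $p_j$ to itself, and that a lift has both ends labelled by $A$. It bounds a disc $\Delta$ avoiding $p_0$, which contains a puncture because the ends of the lift are distinct. The holonomy $u$ around $\Delta$ carries the label of one end to the label of the other, so $u \in H_A$. As $\|u\|<m$, we get $u \in N_A$. Enlarging $\Delta$ to contain $p_j$ gives the required disc. $\square$

\medskip\noindent\textbf{Proof of Theorem \ref{filling}.} A labelled sphere as above gives, for each $i$, a labelled surface for the single subgroup $H_i$, as follows. Keep the punctures labelled by cosets of $H_i$. Open every other labelled puncture $p$ into a boundary circle $\beta$, and label a lift of its marked point by an element of the coset at which the displacement $|p|$ is attained. By (\ref{small}), $\ell^i_K(\beta) \leq |p|/2k$. This operation creates no reducing arc.

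Suppose that (i) fails. Among all cosets $A$, choose $w \in (H_A \cap N) \setminus N_A$ with $m= \|w\|$ as small as possible. Take a minimal sphere for $w$, and label $p_0$ by $A$. By Lemma \ref{minimal}, any reducing arc has an endpoint at $p_0$. A reducing arc from $p_0$ to another puncture would give $r \in N_A$ with $\|wr\| \leq m-1$. A reducing arc from $p_0$ to itself would write $w$ as a product of two elements $u,u' \in H_A \cap N$ with $\|u\|, \|u'\|<m$. In either case, the minimality of $m$ would force $w \in N_A$. So there is no reducing arc.

Adding the $k$ inequalities of Proposition \ref{surface}, we obtain
$$\sum_{j=0}^m |p_j| \leq \frac{1}{2} \sum_{j=0}^m |p_j| + 55kK(m+1).$$
Thus $mR/2 \leq 110kKm$, contradicting the choice of $R$. This proves (i).

Now let $w \in N \setminus \{1\}$ be arbitrary, and take a minimal sphere for $w$. By (i), Lemma \ref{minimal} applies. This time, open $p_0$ into a boundary circle with a lift labelled by $1$ and $w$. Put $\sigma= \sum_{j=1}^m |p_j|$, so that $\sigma \geq mR$. Adding the $k$ inequalities gives
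$$\sigma \leq \frac{\sigma}{2}+ \Lambda(w)+110kKm \leq \frac{3 \sigma}{4}+ \Lambda(w).$$
Hence $R \leq \sigma \leq 4 \Lambda(w)$. In particular $w \notin E$, which proves (ii).

Each factor $g_j$ is conjugate to an element of some $N_i$ of length $|p_j|$. If $G$ is finitely generated, (\ref{subadd}) bounds $\Lambda(w)$ by a constant multiple of $|w|$, the constant being independent of the $N_i$. Together with $\sigma \leq 4 \Lambda(w)$, this proves (iii). $\square$

\end{document}
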